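\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\D}{{\Delta}}
\newcommand{\bD}{{\partial\Delta}}
\newcommand{\G}{{\Gamma}}
\newcommand{\Om}{{\Omega}}
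\newcommand{\w}{{\omega}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\id}{{\mathbf 1}}
\newcommand{\II}{{\mathrm{II}}}
\newcommand{\III}{{\mathrm{III}}}
\newcommand{\aut}{{\mathrm{Aut}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\Li}{{\mathrm L}^{\infty}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Boundary operator algebras]{Boundary operator algebras for discrete groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a discrete group of automorphisms of a locally finite tree $\D$ with no vertex of degree less than three. The action need not be free or cocompact. For trees of bounded degree, the factors of the form $\Li(\bD)\rtimes\G$ are exactly the hyperfinite factors of type $\III_\lambda$ with $\lambda=N^{-1/k}$, where $N,k$ are positive integers. Apart from factors of type I, no others occur in central decompositions. For homogeneous trees, $\lambda$ is computed for all lattices and for all free actions which give factors. If the degrees are allowed to be unbounded, every hyperfinite factor of type $\II_\infty$ or $\III$ occurs. On the other hand, all free actions with infinite quotient and minimal boundary give the same $C^*$-algebra $C(\bD)\rtimes\G$.
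\end{abstract}

\maketitle

\section*{Introduction}

Let $\D$ be a locally finite tree with boundary $\bD$. It is assumed throughout that each vertex $v$ has degree $q_v+1$ with $q_v\ge 2$. Let $\G$ be a discrete subgroup of $\aut(\D)$, that is, a subgroup whose vertex stabilizers $\G_v$ are finite. It is a \emph{lattice} if $\sum 1/|\G_v|<\infty$, the sum being over representatives of the orbits of vertices. It acts \emph{freely} if vertices and geometric edges have trivial stabilizers. In that case $\G$ is the fundamental group of the graph $X=\G\backslash\D$.

Fix a vertex $O$. A random path from $O$ which never backtracks, and otherwise chooses its edges uniformly, defines a measure $\mu$ on $\bD$ whose class is invariant under $\aut(\D)$. There are therefore two boundary algebras
\[
\cA(\G)=C(\bD)\rtimes\G,\qquad \cM(\G)=\Li(\bD,\mu)\rtimes\G .
\]
G.~Robertson \cite{rob} studied them for free actions with $X$ finite. He proved that $\cA(\G)$ is determined by the rank of $\G$. He also proved that if $\D$ is homogeneous of degree $q+1$, then $\cM(\G)$ is the hyperfinite factor of type $\III_{1/q^2}$ or $\III_{1/q}$, according as $X$ is bipartite or not. This article removes the finiteness hypothesis from the first result, and removes finiteness, freeness and homogeneity from the second.

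Write $\ZZ^{(\infty)}$ for the free abelian group of countably infinite rank.

\begin{main}\label{main1}
Suppose that $\G$ acts freely on $\D$ and minimally on $\bD$. Then the rank of $\G$ determines $\cA(\G)$ up to isomorphism. If $X$ is infinite, then the rank is infinite and $\cA(\G)$ is the unital Kirchberg algebra in the UCT class with
\[
(K_0,[\id],K_1)\cong(\ZZ\oplus\ZZ^{(\infty)},\,(1,0),\,\ZZ^{(\infty)}).
\]
\end{main}

Theorem \ref{main1} is proved in Sections \ref{kirchberg} and \ref{Ksection}, by standard methods. The K-groups of the Morita equivalent graph algebras have been computed in \cite{clm,ii,pa}, so the additional point is the position of $[\id]$. The exact sequence which locates it is an elementary form of the Gysin sequence of \cite{em}.

The principal result concerns the von Neumann algebra. Let $R_\lambda$ denote the hyperfinite factor of type $\III_\lambda$, $0<\lambda\le 1$, and put
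\[
\Lambda=\{N^{-1/k}\ ;\ N,k \text{ positive integers}\}.
\]
All von Neumann algebras are assumed to have separable predual.

\begin{main}\label{main2}
The factors of the form $\cM(\G)$, where $\G$ is a discrete group of automorphisms of a tree of bounded degree, are precisely the factors $R_\lambda$, $\lambda\in\Lambda$. In more detail:
\begin{itemize}
\item[(1)] If $\D$ has bounded degree and $\G$ is any discrete subgroup of $\aut(\D)$, then
\[
\cM(\G)\cong M_{\mathrm I}\oplus\bigoplus_{\lambda\in\Lambda}Z_\lambda\ovt R_\lambda ,
\]
where $M_{\mathrm I}$ is of type $\mathrm I$, each $Z_\lambda$ is abelian, and summands may be zero. If $Z_\lambda\ne0$ and $\lambda<1$, then $\lambda=(q_uq_v)^{-1/k}$ for some adjacent vertices $u,v$ and some integer $k\ge1$. If the boundary action is ergodic then $M_{\mathrm I}=0$.
\item[(2)] For each $\lambda\in\Lambda$ there is a free action on a tree of bounded degree with $\cM(\G)\cong R_\lambda$.
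\item[(3)] The bound on the degrees cannot be dropped. Every hyperfinite factor of type $\II_\infty$ or $\III$ is isomorphic to $\cM(\G)$ for some free action on a locally finite tree.
\end{itemize}
\end{main}

Thus bounded degree excludes types $\II$ and $\III_0$, as well as types such as $\III_{2/3}$. It does not exclude irrational values of $\lambda$, although all the Radon-Nikodym derivatives are rational. For instance, type $\III_{1/\sqrt2}$ arises from a graph whose vertices have degrees $3$ and $4$. The factors in (2) and (3) are all obtained as weak closures of the single algebra of infinite rank in Theorem \ref{main1}.

Part (1) is proved in Section \ref{measure}, and parts (2), (3) in Section \ref{realization}. The model for (1) is D.~Sullivan's theorem that the conservative part of the action of a discrete conformal group on a sphere is of type $\III_1$ \cite{s1,s2}. Type $\III_0$ was excluded for a hyperbolic group acting on its own boundary by M.~Izumi, S.~Neshveyev and R.~Okayasu \cite{ino} and by L.~Bowen \cite{bo}; for trees this is the cocompact case. Two ideas are borrowed from this work. One is Sullivan's use of an element which carries one density point to another with derivative of moderate size. The other, explicit in \cite{bo}, is to compare two values of the derivative of a single element. Torsion in $\G$ is handled here by carrying out the argument with coefficients in a unitary representation.

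For directed graphs, factor types were found by Okayasu \cite{ok} in the finite case and by K.~Thomsen \cite{t1,t2} in the infinite case. Types $\II$ and $\III_0$ do appear in \cite{t2}. The restrictions in (1) come from the fact that each edge of a tree can be traversed in both directions.

For homogeneous trees the answer can be made explicit. A graph is \emph{Liouville} if its bounded harmonic functions are constant. Call it \emph{almost bipartite} if its vertices can be coloured with two colours so that, almost surely, simple random walk changes colour at all but finitely many steps. The group $\G$ is \emph{type preserving} if $d(O,gO)$ is even for all $g\in\G$.

\begin{main}\label{main3}
Let $\D$ be homogeneous of degree $q+1\ge3$ and let $\G$ be a discrete subgroup of $\aut(\D)$.
\begin{itemize}
\item[(1)] In Theorem \ref{main2}(1), $Z_\lambda=0$ unless $\lambda=1/q$ or $\lambda=1/q^2$.
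\item[(2)] If $\G$ is a lattice, then $\cM(\G)\cong R_{1/q^2}$ when $\G$ is type preserving, and $\cM(\G)\cong R_{1/q}$ when it is not.
\item[(3)] If $\G$ acts freely, then $\cM(\G)$ is a factor if and only if $X$ is Liouville. In that case $\cM(\G)\cong R_\lambda$, where
\[
\lambda=\begin{cases}1/q^2&\text{if $X$ is almost bipartite},\\ 1/q&\text{otherwise}.\end{cases}
\]
\end{itemize}
\end{main}

Theorem \ref{main3} is proved in Section \ref{homogeneous}. Each of (2) and (3) contains \cite[Theorem 2]{rob}, which in turn grew out of \cite{rr}. Example \ref{Z3} shows that the word ``almost'' is needed. The closest earlier work is that of R.~Grigorchuk, V.~Kaimanovich and T.~Nagnibeda \cite{gkn} on subgroups of a free group acting on its Cayley tree. They record the Liouville criterion for ergodicity, and they compare the boundary action with its extension by the Busemann cocycle. For those subgroups, parts (1) and (3) overlap with their work.

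Let $\FF$ be a nonarchimedean local field whose residue field has $q$ elements. An element of $\PGL(2,\FF)$ preserves types in the Bruhat-Tits tree exactly when its determinant has even valuation \cite[II.1]{ser}. Theorems \ref{main2} and \ref{main3} therefore give

\begin{maincorollary}
For every discrete subgroup $\G$ of $\PGL(2,\FF)$,
\[
\Li(\PP_1(\FF))\rtimes\G\cong M_{\mathrm I}\oplus (Z\ovt R_{1/q})\oplus (Z'\ovt R_{1/q^2}),
\]
with $M_{\mathrm I}$ of type $\mathrm I$ and $Z,Z'$ abelian. If $\G$ is a lattice, this algebra is $R_{1/q^2}$ when all determinants of elements of $\G$ have even valuation, and $R_{1/q}$ otherwise.
\end{maincorollary}

\section{The Kirchberg algebra}\label{kirchberg}

Graphs are understood in the sense of \cite{ser}, so loops and multiple edges are allowed. The vertex set of $\D$ is $\D^0$ and its set of directed edges is $\D^1$. An edge $e$ has origin $o(e)$, terminus $t(e)$ and reverse $\overline e$. The \emph{successors} of $e$ are the edges $f\ne\overline e$ with $o(f)=t(e)$, and a path is \emph{proper} if each of its edges is a successor of the one before. Let $\Om_e$ be the clopen set of those $\w\in\bD$ for which the ray $[o(e),\w)$ begins with $e$. For a vertex $v\ne O$, let $\Om_v=\{\w\ ;\ v\in[O,\w)\}$.

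The two lemmas of this section are of a familiar kind; compare \cite{bmpst}.

\begin{lemma}\label{amenable}
For any discrete $\G$, the full and reduced crossed products $C(\bD)\rtimes\G$ coincide, are nuclear and satisfy the UCT. The algebra $\cM(\G)$ is injective.
\end{lemma}

\begin{proof}
Let $V$ be a set of representatives for $\G\backslash\D^0$. For $v\in\D^0$ let $m_v$ be the uniform probability measure on the finite set $\{g\in\G\ ;\ g^{-1}v\in V\}$, so that $m_{hv}=hm_v$. Let $m_n^\w$ be the average of the measures $m_v$ over the first $n$ vertices of $[O,\w)$. This is a locally constant function of $\w$, and
\[
\|hm_n^\w-m_n^{h\w}\|_1\le 2d(O,hO)/n .
\]
The boundary action is therefore topologically amenable. The first assertion follows from \cite[Theorem 4.3.4]{broz} and \cite{tu}. The second holds because $\cM(\G)$ is the weak closure of a representation of a nuclear $C^*$-algebra.
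\end{proof}

\begin{lemma}\label{pi}
Under the hypotheses of Theorem \ref{main1}, $\cA(\G)$ is simple and purely infinite. If $X$ is infinite then $\G$ has infinite rank.
\end{lemma}

\begin{proof}
By minimality $\G$ is nontrivial. Each $g\ne1$ is hyperbolic, and its only fixed points in $\bD$ are an attracting point $g^+$ and a repelling point $g^-$. In particular the action is topologically free. Let $U,V\subset\bD$ be nonempty open sets. Fix $g\neq1$ and choose $h_1,h_2\in\G$ with $h_1g^-\in U$ and $h_2g^+\in V$. For large $n$,
\begin{equation}\label{strong}
h_2g^nh_1^{-1}(\bD-U)\subset V.
\end{equation}
So the action is a topologically free strong boundary action. The reduced crossed product of such an action is simple and purely infinite \cite[Theorem 5]{ls}.

Suppose that $X$ is infinite and $\G$ has finite rank. Then some finite connected subgraph contains all the circuits of $X$, and an edge leaving this subgraph leads into a tree. If $e$ is a lift of that edge, the sets $g\Om_e$, $g\in\G$, are pairwise disjoint. This contradicts (\ref{strong}), with $U=\bD-\Om_e$ and $V$ a proper clopen subset of $\Om_e$.
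\end{proof}

\section{K-theory}\label{Ksection}

For a locally finite graph $Y$, let $C^0_c(Y)$ be the group of finitely supported integer functions on vertices, and $C^1_c(Y)$ the group of finitely supported alternating integer functions on directed edges. Let $H^1_c(Y)$ be the cokernel of the map $\delta:C^0_c(Y)\to C^1_c(Y)$ given by $\delta f(e)=f(t(e))-f(o(e))$. This map is injective if $Y$ is infinite and connected.

Let $T$ be an infinite locally finite tree. Each element of $C^1_c(T)$ is $\delta f$ for a function $f$ on the vertices, unique up to a constant. This $f$ has locally constant boundary values, which vanish exactly when $f$ has finite support. All locally constant boundary values arise, and so
\begin{equation}\label{Hc}
H^1_c(T)\cong C(\partial T,\ZZ)/\ZZ\id .
\end{equation}
This group is free abelian. Indeed, a refining sequence of clopen partitions of $\partial T$ expresses it as an increasing union of finitely generated free abelian groups, each a direct summand of the next.

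\begin{lemma}\label{Ktheory}
If $\G$ acts freely on $\D$ and has infinite rank, then $(K_0,[\id],K_1)$ is as stated in Theorem \ref{main1}.
\end{lemma}

\begin{proof}
Let $S$ be a free basis of $\G$. By the exact sequence of \cite{pi}, the groups $K_0$ and $K_1$ of $\cA(\G)$ are the cokernel and the kernel of
\[
\bigoplus_{x\in S}C(\bD,\ZZ)\to C(\bD,\ZZ),\qquad (f_x)\mapsto\sum_x(f_x-xf_x).
\]
In other words $K_i=H_i(\G,C(\bD,\ZZ))$, and $[\id]$ is the class of the constant function.

Put $B=C(\bD,\ZZ)/\ZZ\id$. By (\ref{Hc}), the complex $C^0_c(\D)\to C^1_c(\D)$ is a free $\ZZ\G$-resolution of $B$. Its coinvariants form the complex $C^0_c(X)\to C^1_c(X)$. Since $X$ is infinite, $H_0(\G,B)=H^1_c(X)$ and the higher homology of $B$ vanishes. The long exact homology sequence now gives $K_1\cong H_1(\G,\ZZ)\cong\ZZ^{(\infty)}$, together with an exact sequence
\[
0\to\ZZ\to K_0\to H^1_c(X)\to0
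\]
in which $1\mapsto[\id]$. Let $T$ be a maximal tree in $X$. The restriction map $H^1_c(X)\to H^1_c(T)$ is onto, and its kernel is free abelian on the geometric edges outside $T$. Hence $H^1_c(X)\cong\ZZ^{(\infty)}$ and the sequence splits.
\end{proof}

Unital Kirchberg algebras in the UCT class are classified by $(K_0,[\id],K_1)$, according to the theorem of Kirchberg and Phillips \cite{ph}. Theorem \ref{main1} therefore follows from Lemmas \ref{amenable}, \ref{pi} and \ref{Ktheory} when $X$ is infinite. When $X$ is finite the rank is finite and \cite[Theorem 1]{rob} applies.

\section{The flow of weights}\label{measure}

This section proves Theorem \ref{main2}(1). The group $\G$ is any discrete subgroup of $\aut(\D)$, and $Q=\max_v q_v$ is assumed to be finite. Put
\[
\cP=\{\log(q_uq_v)\ ;\ u,v \text{ adjacent vertices}\}.
\]
This is a finite subset of $(0,2\log Q]$.

The Radon-Nikodym derivatives are found first. For vertices $u,z$ let
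\[
\ell(u,z)=\sum_{w\in[u,z],\ w\ne u}\log q_w ,
\]
so that
\begin{equation}\label{compare}
d(u,z)\log2\le\ell(u,z)\le d(u,z)\log Q .
\end{equation}
Define a measure $\mu_u$ on $\bD$ by $\mu_u(\Om_e)=\exp(-\ell(u,o(e)))$ for every edge $e$ pointing away from $u$. This is consistent because $e$ has $q_{t(e)}$ successors. The measure $\mu_u$ has full support and no atoms, and $\mu_{gu}(gA)=\mu_u(A)$. Take $\mu=\mu_O$. It is the law of the random path of the Introduction, multiplied by $q_O+1$, and for homogeneous trees it is the measure of \cite{rob}.

For $z\in[u,\w)\cap[v,\w)$ the number $\beta_\w(u,v)=\ell(u,z)-\ell(v,z)$ does not depend on $z$. Comparing the measures of small sets $\Om_e$ containing $\w$ gives $\frac{d\mu_v}{d\mu_u}(\w)=\exp\beta_\w(u,v)$. Consequently
\begin{equation}\label{RN}
\frac{d\mu\circ g}{d\mu}(\w)=\exp c(g,\w),\qquad\text{where } c(g,\w)=\beta_\w(O,g^{-1}O).
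\end{equation}
The identity $c(gh,\w)=c(g,h\w)+c(h,\w)$ holds everywhere.

\begin{definition}
Let $D$ be the set of $\w\in\bD$ such that, for every $r>0$, only finitely many $g\in\G$ satisfy $c(g,\w)\ge-r$. Let $C=\bD-D$.
\end{definition}

Both sets are Borel and $\G$-invariant. The set $C$ is the big horospheric limit set, whose role as the conservative part of a boundary action is known in great generality \cite{s1,ka}. The next two lemmas are versions of that fact and of the recurrence of the Radon-Nikodym cocycle \cite{sch}. Proofs are included because the action need not be essentially free.

\begin{lemma}\label{typeI}
The algebra $\chi_D\cM(\G)$ is of type $\mathrm I$. If the boundary action is ergodic then $\mu(D)=0$.
\end{lemma}

\begin{proof}
For $\w\in D$, the function $c(\cdot,\w)$ attains its maximum on a nonempty finite set of elements $g$. By the cocycle identity, the corresponding set of points $g\w$ depends only on the orbit of $\w$. Selecting the least of these points, in a Borel linear order on $\bD$, gives a Borel set $B$ which meets each orbit in $D$ exactly once. If $\mu(D)>0$, then $B$ splits into two sets of positive measure, and the action is not ergodic.

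The stabilizer of $\w\in D$ is finite, because $g\w=\w$ implies that one of $c(g,\w)$, $c(g^{-1},\w)$ is nonnegative. So $B$ is the countable disjoint union of the sets $B_H$ on which the stabilizer is a given finite group $H$. The corner of $\cM(\G)$ defined by $\chi_{B_H}$ is $\Li(B_H)\otimes\CC[H]$, which is of type I. The central supports of the projections $\chi_{B_H}$ have sum $\chi_D$.
\end{proof}

\begin{lemma}\label{return}
Let $A\subseteq C$ be a Borel set with $\mu(A)>0$. Then for infinitely many $g\in\G$ there is a point $\w\in A$ with $g\w\in A$ and $|c(g,\w)|\le1$.
\end{lemma}

\begin{proof}
Suppose that there are only $m$ such elements, and fix $\eta\in\bD$. If $h\eta,h'\eta\in A$ and $|c(h',\eta)-c(h,\eta)|\le1$, then $h'h^{-1}$ is one of the $m$ elements. So at most $m$ elements $h$ with $h\eta\in A$ have $c(h,\eta)$ in any given interval of length one. The substitution $h=g^{-1}$, $\w=h\eta$ now gives
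\begin{align*}
\int_A\#\{g\ ;\ c(g,\w)\ge-r\}\,d\mu(\w)
&=\int_{\bD}\ \sum_{\substack{h\eta\in A\\ c(h,\eta)\le r}}\exp c(h,\eta)\,d\mu(\eta)\\
&\le m\,\mu(\bD)\sum_{j\ge0}\exp(r-j)<\infty
\end{align*}
for every $r$. Thus almost every point of $A$ lies in $D$, a contradiction.
\end{proof}

The following lemma is the only place where the geometry of the tree enters in an essential way.

\begin{lemma}\label{twovalues}
Let $A\subseteq C$ be a Borel set with $\mu(A)>0$. There exist $g\in\G$, $a\in[-1,1]$ and $p\in\cP$ such that $c(g,\cdot)$ takes each of the values $a$ and $a+p$ on a subset of $A\cap g^{-1}A$ of positive measure.
\end{lemma}

\begin{proof}
By the martingale convergence theorem, there are an integer $n\ge1$ and a Borel set $A'\subseteq A$ of positive measure such that
\begin{equation}\label{density}
\mu(\Om_v-A)<\frac{\mu(\Om_v)}{2Q^2}
\end{equation}
whenever $\w\in A'$, $v\in[O,\w)$ and $d(O,v)\ge n$.

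Apply Lemma \ref{return} to $A'$, obtaining $g$ and $\w$ with $\w,g\w\in A'$ and $|c(g,\w)|\le1$. Let $O'=g^{-1}O$ and let $u\in[O,O']$ be the first common vertex of $[O,\w)$ and $[O',\w)$. Put
\[
a=c(g,\w)=\ell(O,u)-\ell(O',u).
\]
If one of $d(O,u)$, $d(O',u)$ is at most $n$, then by (\ref{compare}) the other is at most $(1+n\log Q)/\log2$. Since $\G$ is discrete, this is possible for only finitely many $g$. We may therefore assume that both distances exceed $n$.

Let $v$ be the neighbour of $u$ on $[u,O']$. Since all degrees are at least three, there are edges $e,f$ with $o(e)=u$ and $o(f)=v$ which leave the geodesic $[O,O']$. On $\Om_e$ the function $c(g,\cdot)$ is equal to $a$. On $\Om_f$ it is equal to
\[
\ell(O,v)-\ell(O',v)=\bigl(\ell(O,u)+\log q_v\bigr)-\bigl(\ell(O',u)-\log q_u\bigr)=a+p,
\]
where $p=\log(q_uq_v)$.

The sets $\Om_e$, $\Om_f$ lie in $\Om_u$, with relative measures $1/q_u$, $1/(q_uq_v)$. As $u\in[O,\w)$, (\ref{density}) shows that $A$ fills more than half of each of them. Next, the geodesic $g[O',O]=[O,gO]$ passes through $gv$ and then $gu$. Hence $g\Om_f$, $g\Om_e$ lie in $\Om_{gv}$, with relative measures $1/q_v$, $1/(q_uq_v)$. As $gv\in[O,g\w)$ and $d(O,gv)\ge n$, the set $A$ also fills more than half of each of these. The derivative of $g$ is constant on $\Om_e$ and on $\Om_f$, so $g^{-1}A$ fills more than half of $\Om_e$ and of $\Om_f$. Therefore $A\cap g^{-1}A$ meets both sets in positive measure.
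\end{proof}

\begin{proposition}\label{periodic}
Let $\rho$ be a unitary representation of $\G$ on a separable Hilbert space $\cH$. Let $F:\bD\times\RR\to\cH$ be bounded and measurable, and suppose that for each $g\in\G$
\begin{equation}\label{equivariant}
F(g\w,t+c(g,\w))=\rho(g)F(\w,t)\quad\text{almost everywhere}.
\end{equation}
Then for almost every $\w\in C$ the function $F_\w=F(\w,\cdot)$ has a period in $\cP$.
\end{proposition}

\begin{proof}
Regard $F_\w$ as a point of the separable Banach space $\mathrm L^1(\RR,e^{-|t|}dt;\cH)$. The translation $\tau_s\xi(t)=\xi(t-s)$ has norm at most $e^{|s|}$ on this space, and it commutes with the isometries $\rho(g)$. Equation (\ref{equivariant}) says that $F_{g\w}=\rho(g)\tau_{c(g,\w)}F_\w$ for almost all $\w$.

Suppose that the conclusion fails. Then the image of $\mu|_C$ under $\w\mapsto F_\w$ has in its support a point $\xi$ with $\tau_p\xi\ne \xi$ for all $p\in\cP$. For $\e>0$, apply Lemma \ref{twovalues} to $A=\{\w\in C\ ;\ \|F_\w-\xi\|<\e\}$. For each of $s=a$ and $s=a+p$, this yields a point $\w$ with $\w,g\w\in A$ and $F_{g\w}=\rho(g)\tau_sF_\w$. Since $\|\tau_s\|\le 3Q^2$,
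\[
\|\rho(g)\tau_s\xi-\xi\|\le\|\tau_s(\xi-F_\w)\|+\|F_{g\w}-\xi\|\le(3Q^2+1)\e .
\]
The element $g$ is the same for both values of $s$. Therefore
\[
\|\tau_p\xi-\xi\|\le3\|\tau_{a+p}\xi-\tau_a\xi\|\le6(3Q^2+1)\e .
\]
As $\cP$ is finite, this is impossible for small $\e$.
\end{proof}

Some standard facts about the flow of weights are now needed; see \cite{ct} and \cite[Chapters XII, XIII]{ta}. The crossed product of $\cM(\G)$ by its modular group is $\Li(\bD\times\RR)\rtimes\G$, where $g(\w,t)=(g\w,t+c(g,\w))$. The dual action $\theta$ is induced by translation in $t$. The flow of weights is the restriction of $\theta$ to the centre $\cZ$ of this algebra, and its fixed point algebra is the centre of $\cM(\G)$. The flow of weights of a factor is ergodic. It is trivial exactly for type $\III_1$, and it has least period $-\log\lambda$ exactly for type $\III_\lambda$, $0<\lambda<1$. These constructions commute with central decomposition \cite{sut}.

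An element $z\in\cZ$ is determined by its Fourier series $\sum_g z_gu_g$, where $z_g\in\Li(\bD\times\RR)$ and $\sum_g|z_g|^2\le\|z\|^2$. Define
\[
F^z:\bD\times\RR\to\ell^2(\G),\qquad F^z(x)=(z_g(x))_{g\in\G}.
\]
Since $z$ commutes with $u_h$, we have $z_{hgh^{-1}}(hx)=z_g(x)$. So $F^z$ satisfies (\ref{equivariant}) for the conjugation representation on $\ell^2(\G)$. Since $z$ commutes with $\Li(\bD)$,
\begin{equation}\label{support}
z_g(\w,t)=0\quad\text{for almost all $(\w,t)$ with $g\w\ne\w$}.
\end{equation}

\begin{lemma}\label{flow}
Up to a null set, $C$ is a disjoint union of invariant Borel sets $C_p$, $p\in\cP$, such that $\theta_p$ is the identity on $\chi_{C_p}\cZ$.
\end{lemma}

\begin{proof}
Let $(z^{(n)})$ be a weakly dense sequence in the unit ball of $\cZ$, and apply Proposition \ref{periodic} to $F=\bigoplus_n2^{-n}F^{z^{(n)}}$. The sets $\{\w\in C\ ;\ \tau_pF_\w=F_\w\}$ are invariant and cover $C$, modulo null sets. Let the sets $C_p$ be obtained by making them disjoint. Then $\theta_p$ fixes each $\chi_{C_p}z^{(n)}$, and hence all of $\chi_{C_p}\cZ$.
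\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Put $M_{\mathrm I}=\chi_D\cM(\G)$ and use Lemma \ref{typeI}. By Lemma \ref{flow}, for almost every factor in the central decomposition of $\chi_{C_p}\cM(\G)$, the flow of weights either is trivial or has least period $p/k$ for some integer $k\ge1$. The factor is thus of type $\III_\lambda$, with $\lambda=1$ or $\lambda=e^{-p/k}$. Almost all these factors are injective, by Lemma \ref{amenable} and \cite[Proposition 6.5]{co}, and $R_\lambda$ is the only injective factor of type $\III_\lambda$ for $0<\lambda\le1$ \cite{co,ha}. Only countably many values of $\lambda$ are involved, and a direct integral of copies of $R_\lambda$ has the form $Z_\lambda\ovt R_\lambda$ \cite[IV.8]{ta}.
\end{proof}

\section{Lattices and homogeneous trees}\label{homogeneous}

The proof of Theorem \ref{main3} is preceded by an example, which shows how infinite graphs differ from finite ones.

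\begin{example}\label{Z3}
The usual graph on $\ZZ^3$ is Liouville and bipartite, so it gives the factor $R_{1/25}$. Take two disjoint edges $\{a,b\}$, $\{a',b'\}$, with $a,a'$ of the same parity, and replace them by $\{a,a'\}$, $\{b,b'\}$. The new graph $X$ is not bipartite. It is still transient, and so it is almost bipartite. It is also Liouville. Indeed, a bounded harmonic function on $X$ has finitely supported Laplacian on $\ZZ^3$, so it is a constant plus a Green potential. It therefore has a limit at infinity, and is constant by the maximum principle. Hence $X$ also gives $R_{1/25}$.

The same operation on $\ZZ^2$ produces a recurrent graph, and changes the factor from $R_{1/9}$ to $R_{1/3}$.
\end{example}

Lattices can be treated without assuming homogeneity.

\begin{lemma}\label{constant}
Let $\D$ have bounded degree and let $\G$ be a lattice. Let $\rho$ be a unitary representation of $\G$ on a separable Hilbert space $\cH$, and let $s\in\RR$. Suppose that $\phi:\bD\to\cH$ is bounded and measurable, and that for each $g\in\G$
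\begin{equation}\label{eigen}
\phi(g\w)=\exp(isc(g,\w))\,\rho(g)\phi(\w)\quad\text{almost everywhere}.
\end{equation}
Then $\phi$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Put $\phi_v(\w)=\exp(is\beta_\w(O,v))\phi(\w)$. By (\ref{RN}) and (\ref{eigen}), $\phi_{gv}(g\w)=\rho(g)\phi_v(\w)$. Thus the bounded function
\[
h(e)=\int_{\Om_e}\phi_{o(e)}\,d\mu_{o(e)},\qquad e\in\D^1,
\]
satisfies $h(ge)=\rho(g)h(e)$. If $v=t(e)$, then $\phi_v=q_v^{is}\phi_{o(e)}$ and $\mu_v=q_v\mu_{o(e)}$ on $\Om_e$. So $q_v^{is}h(e)$ is the average of $h(f)$ over the $q_v$ successors $f$ of $e$, and
\[
\frac1{q_v}\sum_f\|h(f)-q_v^{is}h(e)\|^2=\frac1{q_v}\sum_f\|h(f)\|^2-\|h(e)\|^2 .
\]
The sum of the right hand side over all $e$ with $t(e)=v$ is
\[
\sum_{o(f)=v}\|h(f)\|^2-\sum_{t(e)=v}\|h(e)\|^2 .
\]
Divide by $|\G_v|$ and sum over representatives $v$ of $\G\backslash\D^0$. Each of the two terms contributes $\sum_{e\in\G\backslash\D^1}\|h(e)\|^2/|\G_e|$, which is finite by the hypotheses on $\D$ and $\G$. The total is therefore zero. It follows that $h(f)=q_{t(e)}^{is}h(e)$ whenever $f$ is a successor of $e$.

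If $e$ points away from $O$, the $\mu$-average of $\phi$ over $\Om_e$ is $\exp(-is\ell(O,o(e)))h(e)$. By what has just been proved, this is unchanged when $e$ is replaced by a successor. It is also the same for any two edges with origin $O$, since they are successors of a common edge. So $\phi$ has the same average over every set $\Om_v$, and is constant.
\end{proof}

\begin{proposition}\label{lattice}
Let $\D$ have bounded degree, let $\G$ be a lattice, and let $G$ be the closed subgroup of $\RR$ generated by the values of $c$. Then $G$ meets $\cP$ and $\cM(\G)\cong R_\lambda$, where $\lambda=1$ if $G=\RR$, and $G=\ZZ\log\lambda$ otherwise. In particular $\lambda$ is rational.
\end{proposition}

\begin{proof}
Lemma \ref{constant}, with $s=0$ and $\rho$ trivial, shows that the boundary action is ergodic. By Lemmas \ref{typeI} and \ref{flow}, $\theta_p$ is the identity on $\cZ$ for some $p\in\cP$. Hence $\cZ$ is generated by eigenvectors of $\theta$. If $z$ is an eigenvector then $F^z(\w,t)=e^{-ist}\phi(\w)$ for some $s\in\RR$, and $\phi$ satisfies (\ref{eigen}). Thus $\phi$ is constant. Each $g\ne1$ moves all points of some nonempty open subset of $\bD$, so (\ref{support}) forces $z_g=0$. Therefore $z$ is a multiple of the function $e^{-ist}$. That function belongs to $\cZ$ exactly when $sG\subseteq2\pi\ZZ$.

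Consequently $\cZ=\Li(\RR/G)$, with $\theta$ acting by translation, and $p\in G$. This flow is ergodic, so $\cM(\G)$ is a factor of the stated type. It is injective by Lemma \ref{amenable}. The last assertion holds because the values of $\exp c$ are rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
In this case $\cP=\{2\log q\}$ and
\begin{equation}\label{parity}
c(g,\w)\in\bigl(d(O,gO)+2\ZZ\bigr)\log q .
\end{equation}

(1) By (\ref{parity}), the unitary $\exp(2\pi it/\log q)$ belongs to $\cZ$. So for almost every factor in the central decomposition, each period of the flow of weights is a multiple of $\log q$. Over $C$, the number $2\log q$ is a period by Lemma \ref{flow}. The least period is thus $\log q$ or $2\log q$.

(2) The group $G$ of Proposition \ref{lattice} contains $2\log q$. By (\ref{parity}), it is $2\ZZ\log q$ if $\G$ is type preserving and $\ZZ\log q$ if not.

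(3) Each $g\ne1$ fixes only two boundary points. By (\ref{support}), $\cZ$ is therefore the algebra of invariant functions in $\Li(\bD\times\RR)$, and $\cM(\G)$ is a factor exactly when the boundary action is ergodic. The Poisson transform
\[
\phi\mapsto h,\qquad h(v)=\frac1{q+1}\int\phi\,d\mu_v ,
\]
is an equivariant bijection from $\Li(\bD)$ onto the bounded harmonic functions on $\D$ \cite{ca}. So ergodicity is equivalent to the Liouville property of $X$.

Assume that $X$ is Liouville. Then $\lambda=1/q^2$ if and only if $\cZ$ contains a nonzero function $\exp(-\pi it/\log q)\phi(\w)$. By (\ref{parity}), invariance of this function means that $\phi(g\w)=(-1)^{d(O,gO)}\phi(\w)$. In terms of the Poisson transform, it means that $f(v)=(-1)^{d(O,v)}h(v)$ is $\G$-invariant. Thus $\lambda=1/q^2$ if and only if there is a nonzero bounded function $f$ on $X$ with $Pf=-f$, where $P$ is the transition operator of the simple random walk $(x_n)$.

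Suppose that such an $f$ exists; it may be taken to be real. The bounded martingale $(-1)^nf(x_n)$ has a limit $L$, and $f(v)=\EE_vL$. The event $\{L\ne0\}$ is shift invariant, so its probability is a bounded harmonic function of the starting point, and hence a constant. By L\'evy's zero-one law the constant is $0$ or $1$, and it is not $0$ because $f\neq0$. Colouring $v$ according to whether $f(v)>0$ shows that $X$ is almost bipartite.

Conversely, let $\sigma$ be a colouring with values $\pm1$ which makes $X$ almost bipartite. Then $L=\lim(-1)^n\sigma(x_n)$ exists almost surely, and $f(v)=\EE_vL$ satisfies $Pf=-f$. Moreover $(-1)^nf(x_n)=\EE(L\mid x_0,\dots,x_n)$ tends to $L=\pm1$, so $f\ne0$.
\end{proof}

\section{The realization results}\label{realization}

It remains to prove parts (2) and (3) of Theorem \ref{main2}. Let $X$ be an infinite, connected, locally finite graph with all degrees at least three and with base vertex $v_0$. Let $\G$ be its fundamental group and $\D$ its universal cover, with $O$ lying over $v_0$. Then $\bD$ is the space of infinite proper paths from $v_0$. Up to a scalar, $\mu$ is the law of the \emph{proper random walk}, which passes from each edge to a uniformly chosen successor. Two paths are in the same $\G$-orbit exactly when they have a common tail.

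The boundary action is essentially free. So if $\mu(E)>0$, the corner $\chi_E\cM(\G)\chi_E$ is the von Neumann algebra of the orbit relation restricted to $E$ \cite{fm}. If this corner is a factor and $\G E$ is conull, then $\cM(\G)$ is a factor. If in addition the corner is of type $\III$, then it is isomorphic to $\cM(\G)$. In both constructions, $E$ will consist of paths which go to infinity in a prescribed manner. Corners of this kind are used for directed graphs in \cite{t2}. The extra difficulty here is that the walk can turn back wherever two paths merge.

\begin{lemma}\label{escape}
Almost surely the proper random walk leaves every finite subgraph of $X$.
\end{lemma}

\begin{proof}
It is enough to show that no nonempty finite set $S$ of directed edges is closed under taking successors. The transition matrix of the walk is doubly stochastic, so such a set would also be closed under taking predecessors. Suppose that $S$ contains an edge ending at $v$. Since $v$ has degree at least three, $S$ then contains every edge which begins or ends at $v$. By connectedness $S$ contains every edge of $X$, which is absurd.
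\end{proof}

The next definition provides a way of merging many paths with little risk of turning back, while keeping the degrees bounded. A \emph{half-edge} is attached to a vertex at one end only. Two half-edges may be joined to form an edge.

\begin{definition}
Fix $q\ge2$. A \emph{junction} is a finite connected graph with attached half-edges, each of which is designated an \emph{entrance} or an \emph{exit}, such that every vertex has degree $q+1$ when half-edges are counted. A \emph{crossing} is a proper path which comes in by an entrance and goes out by an exit. Its \emph{probability} is $q^{-j}$, where $j$ is the number of vertices it visits, counted with multiplicity.
\end{definition}

\begin{lemma}\label{junction}
For all $q\ge2$, $m\ge1$ and $\e>0$ there is a junction with $2^m$ entrances such that
\begin{itemize}
\item[(a)] the automorphisms which fix every exit act transitively on the entrances;
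\item[(b)] the crossings from any given entrance have total probability at least $1-\e$.
\end{itemize}
\end{lemma}

This lemma is proved in Section \ref{appendix}.

\begin{proof}[Proof of Theorem \ref{main2}(2)]
If $\lambda=N^{-1/k}<1$, put $q=N$ and $s_n=s=-\log\lambda$ for all $n\ge1$. Note that $\log q\in s\ZZ$. If $\lambda=1$, put $q=2$ and let $s_n$ alternate between $1$ and $\sqrt2$. Since $\log(q+1)/\log q$ is irrational, there are positive integers $a_n,b_n$ such that the numbers $r_n=(q+1)^{a_n}q^{-b_n}$ satisfy
\begin{equation}\label{approx}
|\log r_n-s_n|<2^{-n}.
\end{equation}

\smallskip
\noindent{\sc Step 1.} \emph{The graph.}
Let $T_n$ be the following finite rooted tree. The root has one entrance and $q$ descending edges. Below the first of these edges are $a_n$ generations of vertices, each vertex having $q+1$ descending edges. Below each of the others are $b_n$ generations of vertices, each having $q$ descending edges. The descending edges of the last generations are half-edges, called exits. A walk which enters $T_n$ descends to an exit, along a \emph{route} of one of two kinds. A route of the first kind has probability $q^{-1}(q+1)^{-a_n}$, and one of the second kind has probability $q^{-1-b_n}$. The two kinds have total probabilities $1/q$ and $1-1/q$.

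Let $J_0$ be a single vertex $v_0$ with $q+1$ exits. Given $J_{n-1}$, join each of its exits to the entrance of a new copy of $T_n$. Join all the exits of these copies to distinct entrances of one junction $J_n$, given by Lemma \ref{junction} with $\e=2^{-n}$ and $m$ large. Attach each unused entrance of $J_n$ to a new vertex carrying a loop. The resulting graph $X$ is connected, and its degrees belong to $\{3,q+1,q+2\}$.

\smallskip
\noindent{\sc Step 2.} \emph{A product structure.}
Let $E$ be the set of paths which consist of an exit of $J_0$, a route through a copy of $T_1$, a crossing of $J_1$, a route through a copy of $T_2$, a crossing of $J_2$, and so on. Let $W_n$ be the countable set of crossings of $J_n$ from one fixed entrance. For each other entrance, use an automorphism as in (a) to identify its crossings with $W_n$. This preserves both the probability and the exit of a crossing. Put
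\[
Y_0=\{\text{exits of }J_0\},\qquad Y_n=\{\text{routes through }T_n\}\times W_n .
\]
Give $Y_0$ the uniform probability measure $\nu_0$. Give $Y_n$ the probability measure $\nu_n$ proportional to the product of the probabilities of the route and the crossing. Then $E$ is identified with $\prod_{n\ge0}Y_n$. By (b), and since $\prod(1-2^{-n})>0$, the measure $\mu|_E$ is a positive multiple of $\nu=\prod\nu_n$.

The coordinate $y_n$ determines the exit by which the path leaves $J_n$, and the later coordinates then determine the rest of the path. Conversely, $y_n$ can be read from the part of the path between the exits of $J_{n-1}$ and $J_n$. So two paths in $E$ have a common tail if and only if all but finitely many of their coordinates agree. By Kolmogorov's zero-one law, the orbit relation on $E$ is ergodic.

By Lemma \ref{escape}, the walk almost surely passes through an exit of $J_n$. On the first such occasion it has just completed a crossing of $J_n$, so by (a) this exit is also used by a path in $E$. With probability at least $\prod_{j>n}(1-2^{-j})$, the remainder of the walk is the tail of a path in $E$. Letting $n\to\infty$ shows that $\G E$ is conull. Thus $\cM(\G)$ is a factor, which is injective by Lemma \ref{amenable}.

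\smallskip
\noindent{\sc Step 3.} \emph{The ratio set.}
Let $\Sigma$ be the positive part of Krieger's ratio set for the relation on $E$. Thus $r\in\Sigma$ means that in every set $A$ of positive measure there are subsets of positive measure which can be mapped injectively into $A$, within orbits, with Radon-Nikodym derivative arbitrarily close to $r$. This is a closed subgroup of $(0,\infty)$. The factor is of type $\III_\lambda$ if $\Sigma=\lambda^\ZZ$ with $0<\lambda<1$, and of type $\III_1$ if $\Sigma=(0,\infty)$ \cite{fm}.

Match routes of the first kind in $T_n$ with routes of the second kind, until one kind is exhausted. Leaving the crossing unchanged, this gives a bijection $\psi_n:U_n\to V_n$ between subsets of $Y_n$ which multiplies $\nu_n$ by $r_n$. One of $U_n,V_n$ has measure at least $1/q$, and $\log r_n$ is bounded. So there is a constant $\kappa>0$ such that both have measure at least $\kappa$ for all $n$.

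Let $\nu(A)>0$, and choose a cylinder set $B$ with $\nu(B-A)<\kappa\nu(B)/2$. For all large $n$, applying $\psi_n$ to the $n$th coordinate maps $B\cap\{y_n\in U_n\}$ onto $B\cap\{y_n\in V_n\}$, with constant derivative $r_n$. The set $A$ fills more than half of each of these sets, so a subset of $A$ of positive measure is mapped into $A$. Hence every limit point of $(r_n)$ belongs to $\Sigma$. If $\lambda=1$, these limit points are $\exp1$ and $\exp\sqrt2$, and so $\Sigma=(0,\infty)$.

If $\lambda<1$, we obtain $\lambda^\ZZ\subseteq\Sigma$. For the reverse inclusion, recall that $\log q\in s\ZZ$ and that the probability of a crossing is a power of $q$. By (\ref{approx}), $\log(\nu_n(y)/\nu_n(y'))$ is therefore within $2^{-n}$ of $s\ZZ$ for all $y,y'\in Y_n$. Let $A$ be a cylinder set on which $y_0,\dots,y_n$ are fixed. For any map between subsets of $A$ which stays within orbits, the logarithm of the derivative is within $\sum_{j>n}2^{-j}=2^{-n}$ of $s\ZZ$. As $n$ is arbitrary, $\Sigma\subseteq\lambda^\ZZ$.
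\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(3)]
Let $\cN$ be a hyperfinite factor of type $\III$. Such factors are classified by their flows of weights, and each is the factor of an ergodic nonsingular transformation \cite{co,ha,kr}. By the theorem of A.~H.~Dooley and T.~Hamachi \cite{dh}, that transformation is orbit equivalent to a Markov odometer. Thus $\cN$ is the algebra of the tail relation on the path space of a Bratteli diagram with a Markov measure. Here the diagram has a root $v_0$, finite levels $V_n$, and finite sets $E_n$ of edges from $V_{n-1}$ to $V_n$. The measure is given by transition probabilities $p(e)>0$, whose sum over the edges descending from any vertex is $1$. Changing $p(e)$, for $e\in E_n$, by a factor between $\exp(-2^{-n})$ and $\exp(2^{-n})$ does not alter the measure class. So the numbers $p(e)$ may be assumed to be rational.

Form $X$ by replacing each $e\in E_n$ with a new vertex $w_e$, together with $d_np(e)$ edges from $o(e)$ to $w_e$ and $l_n/(d_np(e))$ edges from $w_e$ to $t(e)$. The integers $d_1,l_1,d_2,l_2,\dots$ are chosen in this order, so that all the multiplicities are integers. Call an edge at a vertex \emph{outward} or \emph{inward} according as it leads away from $v_0$ or towards it. A vertex of $V_{n-1}$ has $d_n$ outward edges. Choose the integers so large that every vertex at distance $j$ from $v_0$ has at least three outward edges, and at least $2^j$ times as many outward as inward edges.

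Let $E$ be the set of paths which always move outward. Let $\nu$ be the law on $E$ of the walk which chooses uniformly among outward edges. A proper random walk which has just moved outward, to a vertex at distance $j\ge1$, does so again with probability at least $1-2^{-j}$. Up to a scalar, the density of $\mu|_E$ with respect to $\nu$ is the product of these probabilities along the path. The two measures are therefore equivalent. By Lemma \ref{escape}, the walk reaches distance $n$, and from its first arrival it moves outward for ever with probability at least $\prod_{j\ge n}(1-2^{-j})$. Hence $\G E$ is conull.

There are exactly $l_n$ two-step outward paths through $w_e$, and $\nu$ assigns to each of them the transition probability $p(e)/l_n$. So $(E,\nu)$ is the product of the Markov path space with $\prod_n\{1,\dots,l_n\}$, the latter carrying the uniform measure. The orbit relation on $E$ is the product of the two tail relations. Therefore
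\[
\chi_E\cM(\G)\chi_E\cong\cN\ovt R,
\]
where $R$ is the hyperfinite $\II_1$ factor. Now $\cN\ovt R$ is hyperfinite and has the same flow of weights as $\cN$. It follows that $\cM(\G)\cong\cN$.

Finally, apply the same construction to the diagram which consists of a single path. The corner is then $R$, so $\cM(\G)$ is a hyperfinite factor of type $\II$. A finite trace would give a $\G$-invariant probability measure equivalent to $\mu$. But a hyperbolic automorphism of $\D$ preserves no nonatomic probability measure on $\bD$. So $\cM(\G)$ is the hyperfinite factor of type $\II_\infty$, which is unique by \cite{co}.
\end{proof}

\begin{remark}
If $\G$ acts freely on $\D$ and ergodically on $\bD$, then it acts minimally on $\bD$. Otherwise $\G$ would preserve a proper subtree, and an edge $e$ leaving that subtree would give a set $\Om_e$ with pairwise disjoint translates. By Theorem \ref{main1}, all the graphs constructed in this section therefore have the same boundary $C^*$-algebra.
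\end{remark}

\section{Appendix: Construction of Junctions}\label{appendix}

A proper walk which reaches a vertex where two paths merge may return along the other path. This cannot be prevented. However, if the vertex lies at the bottom of a deep tree, then the returning walk is very likely to be turned round again.

\begin{proof}[Proof of Lemma \ref{junction}]
The proof is by induction on $m$.

\smallskip
\noindent{\sc Case} $m=1$. Take two copies of the rooted tree of depth $b\ge1$ in which every vertex other than a leaf has $q$ children. Identify corresponding leaves. Attach an entrance to each root and $q-1$ exits to each leaf. Every vertex now has degree $q+1$. Interchanging the two trees proves (a).

A proper walk which comes in by an entrance descends to a leaf. Whenever it arrives at a leaf, it takes an exit with probability $(q-1)/q$, and otherwise climbs into the other tree. The expected number of arrivals at leaves is therefore at most $q/(q-1)$. A climbing walk either turns downward, in which case it arrives at a leaf again, or goes straight up and out by an entrance. A given arrival at a leaf is followed by the second outcome with probability $q^{-b-1}$. So the walk fails to make a crossing with probability at most $q^{-b}/(q-1)$. This proves (b), if $b$ is large.

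\smallskip
\noindent{\sc Induction step.} Let $J',J''$ be two copies of a junction with $2^m$ entrances which satisfies (a), and satisfies (b) for $\e/2$. For each pair of corresponding exits $x',x''$, take a new junction with two entrances, as constructed above for $\e/2$, and join its entrances to $x'$ and $x''$. The result is a junction with $2^{m+1}$ entrances, whose exits are those of the new pieces.

An automorphism of $J'$ which fixes its exits extends by the identity. The interchange of $J'$ and $J''$ extends by interchanging the two trees in every new piece. All these automorphisms fix the new exits, and they generate a group which is transitive on the entrances. This proves (a). The crossings which consist of a crossing of $J'$ or $J''$, followed by a crossing of a new piece, have total probability at least $(1-\e/2)^2\ge1-\e$ from each entrance. This proves (b).
\end{proof}

\end{document}
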